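\documentclass[10pt]{article}
\usepackage{amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A Short Proof of the Road Coloring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A coloring of the edges of a directed graph is synchronizing if it makes the
graph a deterministic automaton in which some word sends all states to one
state. Trahtman proved that a finite strongly connected graph of constant
outdegree has such a coloring whenever the lengths of its cycles have
greatest common divisor one.

We give a complete proof in which the case analysis at the center of his
argument is replaced by a dichotomy. If two spanning subgraphs of outdegree
one have different heights, then some such subgraph has a single highest
branch. If all the heights are equal, then two vertices send all their edges
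to the same vertex. Either conclusion gives the induction step.
\end{abstract}

\section*{Introduction}

Adler, Goodwyn and Weiss \cite{AGW}, following \cite{AW}, asked whether a
finite strongly connected directed graph of constant outdegree has a
synchronizing coloring as soon as the greatest common divisor (gcd) of its
cycle lengths is one. This condition on the gcd cannot be dropped. After
partial results, among them \cite{OB}, \cite{Fi} and \cite{Ka}, Trahtman
\cite{Tr} showed that the answer is yes.

His proof has three steps. First, by a reduction of Culik, Karhum\"aki and
Kari \cite{CKK}, \cite{Ka}, it is enough to find a coloring with a stable
pair of vertices. Second, such a pair exists if the edges of one color form a
subgraph with a single highest tree. Third, such a subgraph exists unless two
vertices send all their edges to one vertex. The third step is the long one.
An extremal subgraph is altered at three different places, the possible
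positions of each new edge are listed, and for each position one determines
where the highest vertices go. The later treatments known to us \cite{BP},
\cite{BPR}, \cite{KV}, \cite{Ma}, \cite{Ta} all contain an analysis of this
kind.

We avoid it by comparing the heights of all spanning subgraphs. Whenever the
change of one edge raises the height, the result has a single highest branch,
wherever that edge is (Lemma~\ref{raise}). Any two spanning subgraphs are
linked by such changes, so we may assume that \emph{all of them have the same
height}. Then one observation, applied to two paths through the same set of
vertices, finishes the proof (Lemma~\ref{const}). It needs no comparison of
trees and no computation of distances along a cycle.

This dichotomy and the two lemmas are the contribution of the note. The other
ingredients are known, and we prove them for completeness. Theorem~\ref{red}
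is the reduction of \cite{CKK}, \cite{Ka}. Lemma~\ref{diff} and its use in
Theorem~\ref{pair} are Trahtman's. We follow the version of B\'eal and Perrin
\cite{BP}, which does without the weights of Friedman \cite{Fi}. A single
highest branch, in place of a tree, is used by Berlinkov \cite{Be}, and the
description of stability by words with smallest image is found in \cite{Ma}.
Within Lemma~\ref{const}, the ideas of maximizing the number of vertices on
cycles and of using an edge that enters a highest vertex come from \cite{Tr}.
As we recall it, the account in \cite{KV} already uses that edge to exchange
a tail with an arc of the cycle. Our form of this exchange resembles the
rotation of a path due to P\'osa \cite{Po}.

We prove the theorem in full, with loops and parallel edges allowed. No
result from the literature is assumed.

\section*{Preliminaries}

As in \cite{Tr}, an {\it AGW graph} is a finite strongly connected directed
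graph $\Gamma$ in which all vertices have the same outdegree $d\ge1$ and the
cycle lengths have gcd one. Its set of vertices is $V$, and vertices are
printed in bold. The edges leaving a vertex form a {\it bunch} if they all
have the same end.

Let $\Sigma$ be a set of $d$ colors. A {\it coloring} gives the $d$ edges
leaving each vertex distinct colors from $\Sigma$. Words are nonempty
sequences of colors. For a word $w$, the end of the path with label $w$ from
${\bf p}$ is written ${\bf p}w$, and $Pw=\{{\bf p}w:{\bf p}\in P\}$ for
$P\subseteq V$. If $|Vw|=1$, both the word $w$ and the coloring are called
{\it synchronizing}.

Given a coloring, call a word $w$ {\it minimal} if $|Vw|$ is as small as
possible. A minimal word stays minimal when letters are added at either end.

Write ${\bf p}\equiv{\bf q}$ if ${\bf p}w={\bf q}w$ for every minimal word
$w$. Two distinct vertices with ${\bf p}\equiv{\bf q}$ form a {\it stable
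pair}. (This agrees with the usual definition, a fact we do not need.)

\section{Two properties of minimal words and stable pairs}

\begin{thm}[\cite{CKK}, \cite{Ka}]\label{red}
Suppose that some coloring of an AGW graph $\Gamma$ has a stable pair. Then
there is an AGW graph $\Gamma'$ with fewer vertices such that $\Gamma$ has a
synchronizing coloring if $\Gamma'$ has one.
\end{thm}
Proof. The relation $\equiv$ is an equivalence with fewer than $|V|$ classes.
If ${\bf p}\equiv{\bf q}$, then ${\bf p}\sigma\equiv{\bf q}\sigma$ for each
color $\sigma$, because $\sigma w$ is minimal whenever $w$ is. Let the
vertices of $\Gamma'$ be the classes. For each class $X$ and color $\sigma$,
draw an edge $(X,\sigma)$ from $X$ to the class containing $X\sigma$. An edge
of $\Gamma$ that has color $\sigma$ and starts in $X$ projects to
$(X,\sigma)$. Paths project to paths and cycles to closed paths of the same
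length, so $\Gamma'$ is an AGW graph.

Take a coloring of $\Gamma'$ with a synchronizing word $s$, and give each
edge of $\Gamma$ the color of its projection. This is a new coloring of
$\Gamma$, in which $s$ maps $V$ into one class $X$. Let $w$ be a minimal word
of the old coloring. The paths that start in $X$ and have old label $w$ all
end at the same vertex. They also have the same projection, and hence the
same new label $w'$. So $sw'$ is synchronizing in the new coloring. \qed

\begin{lem}[\cite{Tr}, \cite{BP}]\label{diff}
Let $u$ and $v$ be minimal words with $Vu=R\cup\{{\bf p}\}$ and
$Vv=R\cup\{{\bf q}\}$, where ${\bf p}\notin R$. Then ${\bf p}\equiv{\bf q}$.
\end{lem}
Proof. Let $w$ be minimal. The sets $Vuw$ and $Vvw$ are contained in $Vw$, so
they are equal to it:
$$Rw\cup\{{\bf p}w\}=Vw=Rw\cup\{{\bf q}w\}.$$
Since $|R|<|Vu|=|Vw|$, some vertex of $Vw$ is not in $Rw$. That vertex is
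both ${\bf p}w$ and ${\bf q}w$. \qed

\section{Spanning subgraphs of different heights and of equal height}

\begin{defn}
A \emph{spanning subgraph} of $\Gamma$ is a map $f:V\to V$, written on the
right, such that $\Gamma$ has an edge ${\bf p}\to{\bf p}f$ for each vertex
${\bf p}$.

The \emph{orbit} ${\bf p},{\bf p}f,{\bf p}f^2,\dots$ eventually reaches a
cycle of $f$. The vertices of the orbit that are not on this cycle form the
\emph{tail} of ${\bf p}$, and their number is the \emph{level} of ${\bf p}$.
If the tail is not empty, its last vertex is the \emph{exit} of ${\bf p}$.

The \emph{height} $h(f)$ is the largest level of a vertex.
\end{defn}

\begin{rem}
Distinct cycles of $f$ are disjoint. A cycle of $f$ is also a cycle of every
map that agrees with $f$ on it. If $i\ge h(f)$, then ${\bf p}f^i$ lies on a
cycle of $f$ for every ${\bf p}$.
\end{rem}

The vertices with a given exit form what we called a branch above.

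\begin{lem}\label{raise}
Let the spanning subgraphs $f$ and $g$ differ only at the vertex ${\bf c}$,
and let $L=h(g)>h(f)$. Then in $g$ all vertices of level $L$ have the same
exit.
\end{lem}
Proof. Levels, tails and exits are taken in $g$. Let ${\bf p}$ have level
$L$, and let ${\bf e}={\bf p}g^{L-1}$ be its exit.

If the tail of ${\bf p}$ contains ${\bf c}$, then ${\bf e}$ is the exit of
${\bf c}$, and ${\bf c}$ lies on no cycle of $g$.

Otherwise ${\bf e}={\bf p}f^{L-1}$, so ${\bf e}$ lies on a cycle of $f$,
because $L-1\ge h(f)$. This is not a cycle of $g$, so it contains ${\bf c}$.
Removing the edge ${\bf c}\to{\bf c}f$ from it leaves a path of $g$ that runs
from ${\bf c}f$ through ${\bf e}$ to ${\bf c}$. Hence ${\bf e}$ is the exit
of ${\bf c}f$, and ${\bf c}$, which comes after ${\bf e}$, lies on a cycle of
$g$.

Thus ${\bf e}$ is the exit of ${\bf c}f$ or of ${\bf c}$, according as
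${\bf c}$ does or does not lie on a cycle of $g$. So ${\bf e}$ does not
depend on ${\bf p}$. \qed

\begin{lem}\label{const}
Let $\Gamma$ be an AGW graph with $|V|>1$ whose spanning subgraphs all have
the same height $L$. Then two bunches enter the same vertex.
\end{lem}
Proof. If $L=0$, every spanning subgraph is a permutation. Two permutations
cannot differ at just one vertex, so each vertex of $\Gamma$ has a single
successor. By strong connectivity all cycles then have length $|V|>1$,
contrary to the condition on the gcd. So $L>0$.

Choose a spanning subgraph $f$ with as many vertices on cycles as possible.
Like every spanning subgraph, it has a vertex ${\bf p}_1$ of level $L$. Let
$S=\{{\bf p}_1,\dots,{\bf p}_k\}$ be the orbit of ${\bf p}_1$, listed in
order without repetition. It consists of the tail
${\bf p}_1,\dots,{\bf p}_L$ and a cycle $H$ of length $k-L$.

\begin{quote}
$(*)$ {\it If a path ${\bf q}_1\to\dots\to{\bf q}_k$ of $\Gamma$ visits each
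vertex of $S$ once, then the edges leaving ${\bf q}_k$ form a bunch.}
\end{quote}
Indeed, take any edge ${\bf q}_k\to{\bf x}$. Let $g$ be the spanning subgraph
that follows the path and this edge, and agrees with $f$ outside $S$. Since
$h(g)=L$, the vertex ${\bf q}_{L+1}$ lies on a cycle $H'$ of $g$, which
therefore contains the $k-L$ vertices ${\bf q}_{L+1},\dots,{\bf q}_k$. The
cycles of $f$ other than $H$ avoid $S$, so they are cycles of $g$ other than
$H'$. The choice of $f$ gives $|H'|\le|H|=k-L$. Hence
${\bf x}={\bf q}_{L+1}$, which proves $(*)$.

By strong connectivity there is an edge ${\bf a}\to{\bf p}_1$. Change $f$ at
${\bf a}$ so that it uses this edge. If ${\bf a}$ were outside $S$, it would
get level $L+1$. If ${\bf a}$ were in the tail of ${\bf p}_1$, a cycle would
be gained and none lost. Both are impossible, so ${\bf a}\in H$.

Now start at ${\bf a}f$, go along $H$ as far as ${\bf a}$, and continue with
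${\bf p}_1,\dots,{\bf p}_L$. This path visits each vertex of $S$ once, and so
does the path ${\bf p}_1,\dots,{\bf p}_k$. By $(*)$, the edges leaving
${\bf p}_L$ form a bunch, and so do the edges leaving
${\bf p}_k\ne{\bf p}_L$. Both bunches enter ${\bf p}_{L+1}$. \qed

\begin{thm}\label{pair}
If an AGW graph has more than one vertex, then one of its colorings has a
stable pair.
\end{thm}
Proof. Suppose that all spanning subgraphs have the same height. By
Lemma~\ref{const}, two vertices send all their edges to one vertex. In any
coloring every word merges them, so they form a stable pair.

Otherwise take two spanning subgraphs of different heights, and turn one into
the other by changing its value at one vertex at a time. Some step changes
the height. So Lemma~\ref{raise} gives a spanning subgraph $g$ of height
$L>0$ whose vertices of level $L$ have a common exit ${\bf e}$. Choose a
coloring in which some color $\alpha$ satisfies ${\bf p}\alpha={\bf p}g$ for
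all ${\bf p}$.

By strong connectivity, a minimal word can be extended to a minimal word $s$
such that $Vs$ contains a vertex of level $L$. Put $u=s\alpha^{L-1}$. The map
$g^{L-1}$ sends the vertices of level $L$ to ${\bf e}$ and all other vertices
into cycles of $g$. Hence $Vu=R\cup\{{\bf e}\}$, where the vertices of $R$
lie on cycles of $g$. If $m>0$ is a common multiple of the lengths of the
cycles of $g$, then $Vu\alpha^m=R\cup\{{\bf e}\alpha^m\}$. By
Lemma~\ref{diff}, ${\bf e}\equiv{\bf e}\alpha^m$. These two vertices are
distinct, because only the second lies on a cycle of $g$. \qed

\begin{thm}[Trahtman \cite{Tr}]\label{main}
A synchronizing coloring exists for each AGW graph.
\end{thm}
Proof. Use induction on $|V|$. For $|V|=1$ any coloring is synchronizing. For
$|V|>1$, Theorem~\ref{pair} gives a coloring with a stable pair. The smaller
graph $\Gamma'$ of Theorem~\ref{red} has a synchronizing coloring by
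induction, and therefore so does $\Gamma$. \qed

\end{document}
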